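\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\BB}{\mathcal B}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathcal X}
\newcommand{\pri}{\triangleleft}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Oracle Tractability of Skew Bisubmodular Functions with Unknown Skew}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known algorithms for minimising a skew bisubmodular function must be told its skew parameter. We give one deterministic polynomial-time algorithm that works for all values of the parameter without knowing it. We then let each of the $n$ variables have its own parameter, known only up to a factor $1+\delta$. We show that the number of oracle calls needed is $\exp(\delta^2 n)$, up to polynomial factors and polylogarithmic factors in the exponent. Exact minimisation takes randomised polynomial time if $\delta\le 1/(\sqrt n\log^9 n)$, and needs superpolynomially many calls if $\delta=\omega(\sqrt{\log n/n})$.
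\end{abstract}

\section{Introduction}
In the oracle model, a function $f:D^n\to\QQ$, where $D$ is a finite set, is accessible only through its values. A class of such functions is {\em oracle-tractable} if its members can be minimised in time polynomial in $n$. The classical examples are the submodular functions, see \cite{GLS,Schrijver} and \cite{EN} for a recent fast algorithm, and the bisubmodular functions, see \cite{FI,Qi}.

Skew bisubmodular functions arose in the classification of valued constraint satisfaction problems on three elements \cite{HKP}. They form a family of classes, one for each $\al\in(0,1]$, and Huber and Krokhin \cite{HK} proved that each class is oracle-tractable. Fujishige, Tanigawa and Yoshida \cite{FTY} allowed a separate parameter for every variable, and Fujishige and Tanigawa \cite{FT} gave combinatorial, strongly polynomial algorithms. All these algorithms rely on knowing the parameters, which determine the convex extension and the polyhedron on which they work. The oracle does not supply the parameters, and the union of the classes is not closed under addition. In this paper we remove the assumption for a single parameter, and we determine how far it can be relaxed for separate parameters. We are not aware of earlier work on either question.

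Several of our tools have earlier sources. Lemma~\ref{lem:basic}(c) is the persistency property familiar from bisubmodular functions \cite{Kolmogorov}. Lemma~\ref{lem:perceptron} uses the perceptron argument \cite{Novikoff}, and Lemma~\ref{lem:sandwich} deduces implications in the spirit of \cite{IFF}. Section~\ref{sec:poly} uses the optimality condition for determinant maximisation \cite{KW} and a reweighting of moments related to \cite{BKS,BEL}. The noisy observations in Section~\ref{sec:large} are as in \cite{EM}, and the lower bound follows the hidden-set method of \cite{FMV}.

\subsection{Notation and Definitions}
A {\em literal} is an element $u=\pm i$ with $i\in[n]$, and $\bar u:=-u$. A {\em signed set} is a set of literals containing no pair $\{u,\bar u\}$. Signed sets correspond to the elements of $D^n$ for $|D|=3$. We write $\supp X$ for the set of variables occurring in $X$, and call $X$ an {\em orthant} if all variables occur. We always assume $f(\emptyset)=0$, and call $X$ {\em negative} if $f(X)<0$.

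Let $\bal=(\al_1,\dots,\al_n)$ have positive entries. For $x\in\RR^n$ and $\theta>0$ put
$$t_{+i}(x):=x_i,\qquad t_{-i}(x):=-x_i/\al_i,\qquad L_\theta(x):=\{u\mid t_u(x)\ge\theta\}.$$
The {\em level sets} $L_\theta(x)$ form a chain of signed sets. A signed set $X$ is represented by the point $\chi_X$ whose $i$th coordinate is $1$ if $+i\in X$, is $-\al_i$ if $-i\in X$, and is $0$ otherwise.

\begin{definition}
The function $f$ is {\em $\bal$-bisubmodular} if its Lov\'asz extension
$$f^L(x):=\int_0^\infty f(L_\theta(x))\,d\theta$$
is convex on $\RR^n$. We write $\BB(\al,\delta)$ for the class of functions that are $\bal$-bisubmodular for some $\bal$ with $\al/(1+\delta)\le\al_i\le(1+\delta)\al$ for all $i$.
\end{definition}

If all $\al_i$ equal $\al\in(0,1]$, this is equivalent to $\al$-bisubmodularity \cite{HK}. For general $\bal$ it is the generalised skew bisubmodularity of \cite{FTY}.

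Running times count oracle calls and arithmetic operations on numbers of polynomial size, and our bounds do not depend on the values of $f$. We use the fact that submodular functions can be minimised in polynomial time in this sense \cite{GLS}. Logarithms are to base $2$.

\subsection{Results}
\begin{theorem}\label{thm:one}
There is a deterministic algorithm which, given only $n$ and an oracle for a function $f$ that is $\al$-bisubmodular for some $\al\in(0,1]$, finds a minimiser of $f$ in time polynomial in $n$.
\end{theorem}

\begin{theorem}\label{thm:two}
Fix a rational $\al\in(0,1]$ and let $0<\delta\le1$. Consider randomised algorithms that find a minimiser of every $f\in\BB(\al,\delta)$ with probability at least $2/3$.
\begin{enumerate}
\item[(i)] If $\delta\le1/(\sqrt n\log^9n)$, there is one that runs in time polynomial in $n$.
\item[(ii)] There is one that makes $n^{O(1)}\exp(\delta^2n\log^{O(1)}n)$ oracle calls.
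\item[(iii)] Every one makes at least $\frac23\exp(c\delta^2n)-2$ oracle calls in the worst case, where $c>0$ depends only on $\al$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:one} is proved in Section~\ref{sec:orthants}. Section~\ref{sec:sep} constructs a separation procedure for $\BB(\al,\delta)$, and Section~\ref{sec:min} proves Theorem~\ref{thm:two}. The polylogarithmic gap in Theorem~\ref{thm:two} remains open, and part (ii) bounds only the number of oracle calls. Our polynomials have large degree, and we claim no improvement in running time when the parameters are known.

\section{Orthants and Nonnegative Bases}\label{sec:orthants}
For an orthant $\si$, let $f_\si$ be the restriction of $f$ to the subsets of $\si$. A {\em base} of $f_\si$ is a vector $m\in\RR^\si$ with $m(X)\le f(X)$ for all $X\subseteq\si$ and $m(\si)=f(\si)$. We write $m\cdot t(x):=\sum_{u\in\si}m_ut_u(x)$. Recall that the bases of a submodular function are the convex combinations of its {\em greedy vectors}, the vectors of increments along maximal chains. A linear function is maximised over the bases by the greedy vector that takes the elements in order of decreasing weight \cite{Schrijver}.

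\begin{lemma}\label{lem:basic}
Let $f$ be $\bal$-bisubmodular.
\begin{enumerate}
\item[(a)] For all signed sets $X,Y$ we have
$$f(X\cap Y)+\int_0^1f(L_\theta(\chi_X+\chi_Y))\,d\theta\le f(X)+f(Y).$$
\item[(b)] Each $f_\si$ is submodular, and each of its bases $m$ satisfies $m\cdot t(x)\le f^L(x)$ for all $x\in\RR^n$.
\item[(c)] Every minimiser $X$ of $f_\si$ is contained in a minimiser of $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $f^L$ is convex and positively homogeneous, hence subadditive. The left-hand side in (a) is $f^L(\chi_X+\chi_Y)$, which proves (a). For $X,Y\subseteq\si$ the integrand is $f(X\cup Y)$, so $f_\si$ is submodular. For a greedy vector $m$, the linear function $m\cdot t(x)$ agrees with $f^L$ on a full-dimensional cone. By convexity it is at most $f^L$ everywhere, and (b) follows.

For (c), let $Y$ minimise $f$. As $f(X\cap Y)\ge f(X)$, the integral in (a) is at most $f(Y)$. So the level set $Y'$ that occurs for $\theta$ just below $1$ minimises $f$. It arises from $X\cup Y$ by deleting all pairs $\{u,\bar u\}$, so it does not conflict with $X$. The same argument with $Y'$ in place of $Y$ shows that $X\cup Y'$ minimises $f$.
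\end{proof}

For a signed set $X$, the function $Y\mapsto f(X\cup Y)-f(X)$ on the variables outside $\supp X$ keeps the skew parameters, since near $0$ its Lov\'asz extension is $y\mapsto f^L(\chi_X+y)-f(X)$. Setting a variable to zero also preserves them. If we know a negative set, we can minimise $f$ on an orthant containing it and fix at least one variable by Lemma~\ref{lem:basic}(c). It therefore suffices to solve the following problem at most $n$ times:
\begin{center}
{\em find a negative set, provided that one exists.}
\end{center}
Each attempt is stopped when it exceeds its time bound. From now on $n$ is only an upper bound on the number of variables.

To {\em inspect} a signed set means to extend it to an orthant $\si$ and minimise $f_\si$. All our procedures stop as soon as an inspection finds a negative set, and we do not mention this outcome each time. Otherwise $f_\si\ge0$, and we call $\si$ {\em clean}. On the subsets of a clean orthant, $f(X\cup Y)$ and $f(X\cap Y)$ are at most $f(X)+f(Y)$. Furthermore we can compute a {\em nonnegative} base of $f_\si$, namely any greedy vector of the monotone submodular function $X\mapsto\min\{f(Y)\mid X\subseteq Y\subseteq\si\}$.

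\subsection{A Single Unknown Parameter}
Let $\bal\in(0,1]^n$, let $X^*$ be negative, and put $x^*:=\chi_{X^*}$ and $P:=\{i\mid +i\in X^*\}$. We maintain a set $J\supseteq P$ of variables, initially all of them, and inspect only orthants that contain $-i$ for every $i\notin J$. Let $\si$ be such a clean orthant and $m$ a nonnegative base. For $i\in J$ put $g_i:=m_{+i}$ if $+i\in\si$ and $g_i:=-m_{-i}/\al_i$ otherwise. For $i\notin J$ put $g_i:=0$. Since $t_{-i}(x^*)\ge0$ for $i\notin J$, Lemma~\ref{lem:basic}(b) gives
\begin{equation}\label{eq:g}
g\cdot x^*\le f(X^*)<0 .
\end{equation}
In particular $g\neq0$ and $J\ne\emptyset$.

\begin{lemma}\label{lem:perceptron}
Given rationals $\beta_i$ with $|\beta_i/\al_i-1|\le1/(32n^2)$ for all $i$, a negative set can be found deterministically in polynomial time.
\end{lemma}
\begin{proof}
Let $\eta:=1/(8n^2)$. For each $i\in J$ we keep a point $y^i$ of $Q_i:=\{y\in[-1,1]^n\mid y_i=1\}$, initially the unit vector. Its entries will be multiples of $\eta^2/(4n)$.

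In each step we choose $\lambda\in[2n]^J$ such that $y:=\sum_{i\in J}\lambda_iy^i$ has $|y_j|\ge1/2$ for all $j\in J$. Whatever the other entries of $\lambda$ are, at most one value of $\lambda_j$ violates the condition for $j$. So a uniformly random $\lambda$ violates at most $1/2$ of a condition in expectation. We find a suitable $\lambda$ by the method of conditional expectations. The required probabilities are computed by dynamic programming, as each $y_j$ has polynomially many possible values.

Inspect the orthant that has the signs of $y$ on $J$. Define $g'$ like $g$, with $\beta_i$ in place of $\al_i$, and scale both vectors so that $\|g'\|_1=1$. Obtain $d$ by rounding the entries of $g'$ towards zero to multiples of $\eta/(4n)$. Then $\|d-g'\|_1$ and $\|g'-g\|_1$ are at most $\eta/4$, so $d\cdot x^*\le\eta/2$ by \eqref{eq:g}. Also $g'\cdot y\ge1/2$, so some $i\in J$ has $g'\cdot y^i\ge2\eta$. Hence $d\cdot(y^i-x^*)\ge\eta$. Replace this $y^i$ by the point of $Q_i$ nearest to $y^i-\eta d$.

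If $i\in P$, then $x^*\in Q_i$, and the update decreases $\|y^i-x^*\|_2^2$ by at least $\eta^2$. So we may remove $i$ from $J$ once it has been updated more than $4n/\eta^2$ times. By \eqref{eq:g} the set $J$ cannot become empty without a negative set being found, and so one is found within $O(n^6)$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Suppose that $\al\le1/n$. Inspect the orthant that is positive on $J$. Then $g\ge0$ is known, and \eqref{eq:g} gives $g(P)<\al\,g(J)\le\max_ig_i$. So an index with largest $g_i$ is not in $P$, and we remove it from $J$. This finds a negative set within $n+1$ inspections. If $\al>1/n$, then some multiple $\beta\le 1$ of $1/(32n^3)$ satisfies $|\beta/\al-1|\le1/(32n^2)$. The algorithm runs the first procedure, and then the procedure of Lemma~\ref{lem:perceptron} for each of these values of $\beta$.
\end{proof}

\section{Separation under Uncertain Skew}\label{sec:sep}
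In this section and the next, $\al$ is fixed and $f\in\BB(\al,\delta)$. The symbols $t$, $\chi$ and $L$ now refer to the known vector $(\al,\dots,\al)$, and $t'$, $\chi'$ and $L'$ refer to the true parameters. The positive constants $C$ and $c$, and those implied by $O(\cdot)$, depend only on $\al$ and may change between occurrences. We assume that $n$ is large in terms of $\al$, as otherwise exhaustive search suffices. For a vector $s$ indexed by variables we write $s_{\pm i}:=s_i$.

Not knowing the parameters causes an error proportional to $\delta$ times the size of a nonnegative base. We need an orthant on which this error is small compared with the value of the Lov\'asz extension. The following proposition provides one.

\begin{proposition}\label{prop:sep}
Let $K\le\log^4n$ and $\Gamma:=K^3\log^5n$, and assume $\delta\Gamma\le1$. Let $\mu,z^1,\dots,z^K$ be rational vectors such that
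$$w_i:=\max_k|z^k_i|\qquad\text{and}\qquad s_i:=|\mu_i|+w_i$$
satisfy $n^{-7/4}\le s_i\le4$ for all $i$. In expected polynomial time we can find a negative set, or establish that there is none, or find a {\em cut}. A cut consists of a point $b=\mu+\theta z^k$ with $|\theta|\le1$ and vectors $a\in[-1,1]^n$ and $e\in[0,1]^n$ such that
\begin{align}
a\cdot\chi_X&\le\delta\, e(\supp X)\quad\text{whenever } f(X)\le0,\label{eq:valid}\\
a\cdot b&\ge n^{-4}+\frac c\Gamma\,e\cdot s.\label{eq:violated}
\end{align}
\end{proposition}

We assume these hypotheses for the rest of the section.

\subsection{Inequalities That Survive the Uncertainty}
The number $t_u(\chi_X)$ lies in $\{1,0,-\al,-1/\al\}$. It differs from $t'_u(\chi'_X)$ only if $\bar u\in X$, and then by at most $\delta/\al$. Since $n$ is large, we have:
\begin{equation}\label{eq:gap}
\text{distinct elements of $\{1,0,-\al,-1/\al\}$ differ by at least $4\delta/\al$.}
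\end{equation}
For signed sets $X,Y$ and $\theta\in\RR$, define
$$X\pri Y:=X\cup\{u\in Y\mid\bar u\notin X\},\qquad X[Y\ge\theta]:=\{u\in X\mid t_u(\chi_Y)\ge\theta\}.$$

\begin{lemma}\label{lem:ops}
There is a constant $C_0\ge1$ with the following property. If $X\pri Y$ lies in a clean orthant, then $f(X\pri Y)$ and all values $f(X[Y\ge\theta])$ are at most $C_0\big(f(X)+\max\{f(Y),0\}\big)$.
\end{lemma}
\begin{proof}
Let $\lambda:=1+3/\al$ and $x:=\lambda\chi'_X+\chi'_Y$. Then $t'_u(x)=\lambda+t'_u(\chi'_Y)\ge2$ for $u\in X$, $t'_u(x)=1$ for the other literals of $X\pri Y$, and $t'_u(x)\le0$ for all remaining literals. So $f$ is nonnegative on all the sets $L'_\theta(x)$. By \eqref{eq:gap}, each nonempty set named in the lemma is such a level set on an interval of length at least $c$. The claim follows from $f^L(x)\le\lambda f(X)+f(Y)$, where $f^L$ is the true Lov\'asz extension.
\end{proof}

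\begin{lemma}\label{lem:mix}
Let $g$ and $m$ be bases of $f_\si$ with $m\ge0$, and let $\hat g:=(g+m)/2$. For every signed set $X$,
$$\hat g\cdot t(\chi_X)\le f(X)+\frac\delta\al\,m(\{u\in\si\mid\bar u\in X\}).$$
\end{lemma}
\begin{proof}
For $p\in\RR^\si$, let $F(p)$ be the maximum of $(g'-m)\cdot p$ over all bases $g'$. By the greedy algorithm,
$$F(p)=\int_{-\infty}^\infty(f-m)(\{u\in\si\mid p_u\ge\theta\})\,d\theta,$$
and the integrand is nonnegative. Let $p$ and $p'$ be the restrictions of $t(\chi_X)$ and $t'(\chi'_X)$ to $\si$. By \eqref{eq:gap}, each proper nonempty level set of $p$ is a level set of $p'$ on an interval at least half as long. So $F(p)\le2F(p')$, and Lemma~\ref{lem:basic}(b) gives
$$\tfrac12(g-m)\cdot p\le F(p')\le f(X)-m\cdot p'.$$
Thus $\hat g\cdot p\le f(X)+m\cdot(p-p')$, which implies the claim.
\end{proof}

\begin{lemma}\label{lem:sandwich}
Let $\si_0$ be clean and $F:=f(\si_0)$. Let $b=\mu\pm z^k$ and $\tau\ge n^{-2}$. In polynomial time we can find a cut, or a set $S$ with $L_{2\tau}(b)\subseteq S\subseteq L_\tau(b)$ and $f(S)\le Cn^3F$.
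\end{lemma}
\begin{proof}
Let $u\in L_{2\tau}(b)$. We first look for a clean orthant $\si_1\ni u$ with $f(\si_1)\le C_0^2nF$. If $u\in\si_0$, take $\si_0$. Otherwise, for each $v\in\si_0\setminus\{\bar u\}$, minimise $f$ over the subsets of $\si_0$ that contain $v$ but not $\bar u$. Let $X_0$ be the union of those minimisers whose value is at most $C_0F$, so that $f(X_0)\le C_0nF$. Inspect the orthant
$$\si_1:=X_0\cup\{\bar v\mid v\in\si_0\setminus X_0\}.$$
Suppose that some $X$ has $f(X)\le0$ and $u\in X$. The set $\si_0[X\ge0]$ misses $\bar u$, and has value at most $C_0F$ by Lemma~\ref{lem:ops}. So it is contained in $X_0$. Hence $X_0\pri X=\si_1$, and $f(\si_1)\le C_0^2nF$ by Lemma~\ref{lem:ops}. If this bound fails, we therefore have a cut with $a\cdot x:=\al t_u(x)$ and $e:=0$.

Now, for each $v\in\si_1\setminus L_\tau(b)$, minimise $f$ over the subsets of $\si_1$ that contain $u$ but not $v$. If some $X$ has $f(X)\le0$ and $t_u(\chi_X)>t_v(\chi_X)$, then $\si_1[X\ge t_u(\chi_X)]$ is such a subset, with value at most $C_0f(\si_1)$. So if the minimum is larger than this, we have a cut with $a\cdot x:=\al(t_u(x)-t_v(x))$ and $e:=0$. If this happens for no $v$, the intersection of $\si_1$ and these minimisers contains $u$, lies in $L_\tau(b)$, and has value at most $Cn^2F$. Inspect $L_\tau(b)$, and let $S$ be the union of these intersections over all $u\in L_{2\tau}(b)$.
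\end{proof}

\subsection{Covers}
Let $\TT$ be the set of powers of $2$ in $[n^{-2},1/2]$, and put
$$R:=\lceil6\log n\rceil,\qquad Q:=2K|\TT|,\qquad\kappa:=\frac{\al}{24QR}.$$
For $r\in[R]$, let $\PP_r$ be the list of the $2K$ points $\mu\pm(r/R)z^k$. For a literal $u=\pm i$, let $d_r(u):=\pm\mu_i+rw_i/R$. This is the largest value of $\pm b_i$ for $b\in\PP_r$.

\begin{definition}
An {\em $r$-cover of cost $H$} is a list of at most $Q$ pairs $(S,\tau)$, where $S$ is a signed set and $\tau\in\TT$, such that
\begin{enumerate}
\item[(C1)] $\tau f(S)\le H$ for every pair,
\item[(C2)] $\tau\le2s_u/\al$ for every pair and every $u\in S$, and
\item[(C3)] for every literal $u$ with $d_r(u)\ge s_u/(4R)$ there is a pair with $u\in S$ and $\tau\ge s_u/(24R)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cover}
Suppose that for each $b\in\PP_r$ we have a point $y$ with
\begin{equation}\label{eq:close}
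|y_i-b_i|\le s_i/(12R)\quad\text{for all }i,
\end{equation}
and for each $\tau\in\TT$ a set $S$ with $L_{2\tau}(y)\subseteq S\subseteq L_\tau(y)$ and $\tau f(S)\le H$. Then these pairs form an $r$-cover of cost $H$.
\end{lemma}
\begin{proof}
Condition (C2) holds because $|y_i|\le2s_i$. If $d_r(u)\ge s_u/(4R)$, then one of the points $y$ has $t_u(y)\ge s_u/(6R)$. The element $\tau$ of $\TT$ with $s_u/(24R)<\tau\le s_u/(12R)$ then has $u\in L_{2\tau}(y)$, which proves (C3).
\end{proof}

Fix an $r$-cover of cost $H>0$ with $r\ge2$. For a point $y$ whose level sets lie in a clean orthant, let $G(y)$ be the least $G\ge H/2$ with
\begin{equation}\label{eq:G}
\int_0^1\min\{f(L_\theta(y)),\,n^3G\}\,d\theta\le G.
\end{equation}
If $G(y)>H/2$, then \eqref{eq:G} is an equality for $G=G(y)$.

The next lemma is the central step. We move a point by a random amount in the direction of each set of the cover. The part of that set which ends up on the positive side is then described by level sets at a random level, and these are unlikely to be expensive.

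\begin{lemma}\label{lem:push}
For $b\in\PP_{r-1}$, we can find in expected polynomial time a point
$$y=b+\sum_{(S,\tau)}\xi_{S,\tau}\chi_S,\qquad0\le\xi_{S,\tau}\le\kappa\tau,$$
and a clean orthant $\si$ with $t_u(y)\ge0$ for all $u\in\si$, such that every pair of the cover satisfies
\begin{equation}\label{eq:push}
\tau f(S\cap\si)\le CQ\,G(y)/\kappa .
\end{equation}
\end{lemma}
\begin{proof}
Choose the $\xi_{S,\tau}$ independently and uniformly from $\{j\kappa\tau/n^2\mid j\in[n^2]\}$. Let $\si$ be the orthant of $y$, with zero coordinates counted as positive. For each pair $(S,\tau)$, consider the $n^2$ points obtained from $y$ by varying $\xi_{S,\tau}$ alone. Inspect their orthants, and inspect $S\pri L$ for each of their level sets $L$.

Fix a pair, condition on the other coefficients, and assume that the inspections for this pair find no negative set. Write $\xi:=\xi_{S,\tau}$ and $\Delta:=\kappa\tau$. Among the $n^2$ points let $y_0$, with coefficient $\xi_0$, have the least value $G_0$ of $G(\cdot)$. Write $L_\theta:=L_\theta(y_0)$ and $\gamma:=\xi_0-\xi$. For $u\in S$ we have $t_u(y)=t_u(y_0)-\gamma$. So, for all but finitely many real $\xi\in[0,\Delta]$,
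$$S\cap\si=\begin{cases}
S[L_\gamma\ge1]&\text{if }\gamma>0,\\
S[L_{|\gamma|/\al}\ge0]\cap S[L_{\al|\gamma|}\ge-\al]&\text{if }\gamma<0.
\end{cases}$$
In the second case we use that $t_{+i}=-\al t_{-i}$. A positive literal $u\in S$ stays if $t_{\bar u}(y_0)<|\gamma|/\al$, and a negative one stays if $t_{\bar u}(y_0)<\al|\gamma|$. Lemma~\ref{lem:ops} now gives
$$f(S\cap\si)\le C\big(f(S)+f(L_{\al|\gamma|})+f(L_{|\gamma|})+f(L_{|\gamma|/\al})\big).$$

Let $\lambda:=24QG_0/(\al\Delta)$, which is less than $n^3G_0$. By \eqref{eq:G}, the levels $\theta\in(0,1]$ with $f(L_\theta)>\lambda$ have measure at most $G_0/\lambda$. Hence, outside a set of $\xi$ of measure at most $6G_0/(\al\lambda)=\Delta/(4Q)$, we have
$$\tau f(S\cap\si)\le C(H+3\tau\lambda)\le CQG_0/\kappa .$$
As a function of $\xi$, the set $S\cap\si$ changes at most $n$ times. So for the discrete choice of $\xi$ this bound fails with probability at most $1/(4Q)+O(1/n)$. Since $G_0\le G(y)$, a trial finds a negative set or satisfies all the inequalities \eqref{eq:push} with probability at least $1/2$. We check them and repeat if necessary.
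\end{proof}

\begin{lemma}\label{lem:step}
From an $r$-cover of cost $H>0$ with $r\ge2$, we can find in expected polynomial time a cut or an $(r-1)$-cover of cost $H/2$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:push} to each $b\in\PP_{r-1}$. By (C2) and the choice of $\kappa$, the resulting points $y$ satisfy \eqref{eq:close}.

Suppose that $G(y)=H/2$ for all of them. By \eqref{eq:G}, and because $\tau n^3>1$, for each $\tau\in\TT$ there is a $\theta\in[\tau,2\tau]$ with $\tau f(L_\theta(y))\le H/2$. Lemma~\ref{lem:cover} gives the required cover.

Otherwise take $b$, $y$ and $\si$ with $G:=G(y)>H/2$, and let $m$ be a nonnegative base of $f_\si$. We claim that $d_r(u)\ge s_u/(4R)$ for every $u=\pm i\in\si$. If $\pm\mu_i\ge0$, then $d_r(u)\ge s_i/R$. If not, we use $d_{r-1}(u)\ge-s_i/(12R)$, which follows from \eqref{eq:close}. It implies $|\mu_i|\le w_i+s_i/12$, so $w_i\ge s_i/3$ and
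$$d_r(u)=d_{r-1}(u)+w_i/R\ge s_i/(4R).$$
This proves the claim. By (C3), $m\ge0$ and \eqref{eq:push},
\begin{equation}\label{eq:ms}
\sum_{u\in\si}m_us_u\le24R\sum_{(S,\tau)}\tau f(S\cap\si)\le CR^2Q^3G\le C\Gamma G .
\end{equation}
In particular $f(\si)=m(\si)\le B$, where $B:=n^3G$.

The function
$$f_B(X):=\min_{Y\subseteq\si}\big(f(Y)+B\,|X\triangle Y|\big)$$
on the subsets of $\si$ is submodular, being a partial minimum of a submodular function. Its increments lie in $[-B,B]$, and $\min\{f,B\}\le f_B\le f$. So it agrees with $f$ on $\emptyset$ and $\si$. Let $g$ be its greedy vector for the weights $t_u(y)$. Then $g$ is a base of $f_\si$ with entries in $[-B,B]$, and equality in \eqref{eq:G} gives
$$g\cdot t(y)=\int_0^\infty f_B(L_\theta(y))\,d\theta\ge G.$$
As $m\cdot t(y)\ge0$, the vector $\hat g:=(g+m)/2$ has $\hat g\cdot t(y)\ge G/2$. By Lemma~\ref{lem:mix}, (C1), (C2) and \eqref{eq:ms},
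$$\hat g\cdot t(y-b)\le\kappa Q\Big(H+\frac{2\delta}{\al^2}\sum_{u\in\si}m_us_u\Big)\le\frac{CG}{R}\le\frac G4 .$$
Thus $\hat g\cdot t(b)\ge G/4$. Define $a\cdot x:=(\al/B)\,\hat g\cdot t(x)$, and $e_u:=m_u/B$ for $u\in\si$. Lemma~\ref{lem:mix} gives \eqref{eq:valid}. We have $a\cdot b\ge\al/(4n^3)$, and $e\cdot s\le C\Gamma/n^3$ by \eqref{eq:ms}, so \eqref{eq:violated} holds.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sep}}
Inspect any orthant $\si_0$ and let $F:=f(\si_0)$. If $F=0$, then $0$ is a base, and there is no negative set by Lemma~\ref{lem:basic}(b). Otherwise Lemmas~\ref{lem:sandwich} and~\ref{lem:cover} give a cut or an $R$-cover of cost $Cn^3F$. Applying Lemma~\ref{lem:step} $R-1$ times, we obtain a cut or a $1$-cover of cost $Cn^{-3}F$.

Every set of this cover has value at most $CF/n$. Every variable $i$ occurs in one of these sets, since the literal $u$ with the sign of $\mu_i$ has $d_1(u)\ge s_i/R$. Combine the sets by the operation $\pri$ along a balanced binary tree, inspecting each result. By Lemma~\ref{lem:ops}, this gives a clean orthant of value at most $(2C_0)^{\lceil\log Q\rceil}CF/n\le F/2$. We replace $\si_0$ by it and start again.

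It remains to bound the number of restarts. Let $h:=f-\min f$. By Lemma~\ref{lem:basic}(a), $h(X\cap Y)\le h(X)+h(Y)$, and the same holds for unions within an orthant. For distinct literals $u,v$, let $Y_{uv}$ minimise $h$ subject to $u\in Y_{uv}$ and $v\notin Y_{uv}$. Every orthant satisfies $\si=\bigcup_{u\in\si}\bigcap_{v\notin\si}Y_{uv}$, and so
$$\max_{u\in\si,\,v\notin\si}h(Y_{uv})\le h(\si)\le n^2\max_{u\in\si,\,v\notin\si}h(Y_{uv}).$$
If $\si$ is clean, Lemma~\ref{lem:basic}(b) with a nonnegative base gives $\min f\ge-(2/\al)f(\si)$, so $f(\si)\le h(\si)\le Cf(\si)$. The positive values of clean orthants therefore lie in $4n^2$ intervals, each with ratio $O(n^2)$ between its endpoints. Hence $F$ is halved $O(n^2\log n)$ times. \qed

\section{Minimisation under Uncertain Skew}\label{sec:min}
Inequality \eqref{eq:valid} is useful for a distribution on signed sets whose mean is $b$, provided that each variable $i$ occurs with probability well below $s_i/(\delta\Gamma)$. We obtain such distributions by reweighting. In Section~\ref{sec:poly} we do this using second moments only.

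\subsection{Polynomial Time}\label{sec:poly}
We prove Theorem~\ref{thm:two}(i). We index vectors by $0$ and the literals, and write $\mathbf 1_j$ for the unit vectors. For such a vector $q$, let
$$x(q)_i:=q_{+i}-\al q_{-i},\qquad\rho(q)_i:=q_{+i}+q_{-i}.$$
Fix a negative set $X^*$, and let $v$ be the incidence vector of $\{0\}\cup X^*$. Then $x(v)=\chi_{X^*}$. Let $\KK$ be the set of positive semidefinite matrices $M$ with $M_{00}=1$, $M_{uu}=M_{0u}$ and $M_{u\bar u}=0$ for all literals $u$. It contains $M^*:=vv^T$, and all entries of its members lie in $[-1,1]$.

We keep a list of affine functions $\Psi$ with $\Psi(M^*)\le0$, initially empty. With $\eta:=n^{-2}$, each iteration begins by computing the maximiser $M\in\KK$ of
$$\Phi(M):=\ln\det(M+\eta I)-\sum_\Psi\max\{\Psi(M),0\}.$$
Moving from $M$ towards $M^*$ does not increase the sum, so it cannot increase the determinant. With $W:=(M+\eta I)^{-1/2}$, this gives
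\begin{equation}\label{eq:dom}
\|Wv\|_2^2\le\tr(W^2M)\le2n+1 .
\end{equation}
Put $p:=M\mathbf 1_0$ and $\rho:=\rho(p)$. If $u\in X^*$, the Cauchy--Schwarz inequality and \eqref{eq:dom} give $1\le(p_u+\eta)(2n+1)$, so $p_u\ge1/(3n)$. Hence, if some $\rho_i<1/(4n)$, we may set variable $i$ to zero and start again with an empty list. Assume that this is not the case.

Let $A$ be a large absolute constant, $K:=\lceil A\log n\rceil$ and $\eps:=1/(A\sqrt{n\log n})$. Draw independent uniform sign vectors $\zeta^1,\dots,\zeta^K$, and put
$$\mu:=x(p),\qquad z^k:=x(\eps MW\zeta^k).$$
With probability at least $1-n^{-20}$, for all $k$, $u$ and $i$,
\begin{equation}\label{eq:events}
|\eps\,\zeta^k\cdot Wv|\le1,\qquad|\eps(MW\zeta^k)_u|\le\sqrt{\rho_u/n}\le2\rho_u,\qquad w_i\ge\eps\al\rho_i/3 .
\end{equation}
The first two bounds follow from Hoeffding's inequality, using \eqref{eq:dom} and $MW^2M\preceq M$. For the third, $MW^2M\succeq M-\eta I$ shows that $z^k_i$ has variance at least $\eps^2(\al^2\rho_i-2\eta)\ge\eps^2\al^2\rho_i/2$. By the Paley--Zygmund inequality, a sum with independent random signs is at least half its standard deviation in absolute value with probability at least $3/16$.

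So Proposition~\ref{prop:sep} applies, with $\Gamma=O(\log^8n)$. Suppose that it returns a cut with $b=\mu+\theta z^k$. Define
$$\ell(q):=a\cdot x(q)-\delta\,e\cdot\rho(q),\qquad\phi:=\mathbf 1_0+\theta\eps W\zeta^k,$$
and add $\Psi(M'):=\ell(M'\phi)-n^{-4}/2$ to the list. We have $\ell(M^*\phi)=\ell(v)\,(v\cdot\phi)\le0$ by \eqref{eq:valid} and \eqref{eq:events}, so this is allowed. On the other hand $x(M\phi)=b$ and $\rho(M\phi)_i\le5\rho_i\le15s_i/(\eps\al)$. Since $\delta\Gamma/\eps=O(\log^{-1/2}n)$, inequality \eqref{eq:violated} gives $\ell(M\phi)\ge n^{-4}$. Thus $\Psi(M)\ge n^{-4}/2$.

In the Frobenius norm, $\Psi$ is $n^2$-Lipschitz, and $\Phi$ is strongly concave on $\KK$ with modulus $1/(3n)^2$. So each $M'\in\KK$ either has $\Psi(M')\ge n^{-4}/4$, or is at distance at least $n^{-6}/4$ from $M$. In both cases the new value of $\Phi(M')$ is below the old maximum by $\Omega(n^{-14})$. The maximum is $O(n\log n)$ initially, and it is always at least $\Phi(M^*)\ge-O(n\log n)$. So a negative set is found or a variable is removed within $O(n^{15}\log n)$ iterations.

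The whole minimisation has $O(n^{17}\log n)$ iterations, so \eqref{eq:events} holds throughout with high probability. The estimates tolerate inverse-polynomial errors, and $\Psi(M^*)\le-n^{-4}/2$ leaves room for rounding. It therefore suffices to compute $M$, $W$ and $\Psi$ to $O(\log n)$ bits. The concave maximisation over $\KK$ then takes polynomial time by the ellipsoid method \cite{GLS}. \qed

\subsection{Larger Uncertainty}\label{sec:large}
We prove Theorem~\ref{thm:two}(ii). By part (i) we may assume $\delta\ge1/(\sqrt n\log^9n)$. Put $\beta:=\delta\log^{19}n$, so that $\beta\ge n^{-1/2}$. If $\beta>1$, exhaustive search meets the bound, so assume $\beta\le1$. For a signed measure $\nu$ on signed sets, write $x(\nu):=\sum_X\nu(X)\chi_X$, and let $\rho(\nu)_i$ be the measure of $\{X\mid i\in\supp X\}$. Put $N:=n^8\exp(\beta^2n)$.

\begin{lemma}\label{lem:noise}
Let $\nu$ be a nonnegative measure of mass at most $1$. There are a nonnegative measure $\nu^+\le N\nu$ of mass at most $1$, and $O(\log^2n)$ signed measures $\zeta$ with $|\zeta|\le\nu^+$, such that
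$$\max_\zeta|x(\zeta)_i|\ge c\beta\rho(\nu)_i/\log^3n\qquad\text{whenever }\rho(\nu)_i\ge n^{-5/4}.$$
\end{lemma}
\begin{proof}
Assume $\nu\ne0$. Draw $X$ with probability proportional to $\nu$, and then independent signs $Y_1,\dots,Y_n$ with $\EE[Y_i\mid X]=\beta(\chi_X)_i$. Let $\pi_Y$ be the conditional distribution of $X$ given $Y$, scaled to the mass of $\nu$ and set to zero wherever it exceeds $N\nu$.

The expectation of $2^n\Pr(Y\mid X)$ is at most $(1+\beta^2)^n$. So, by Markov's inequality, this quantity exceeds $n^4\exp(\beta^2n)$ with probability at most $n^{-4}$. Also $2^n\Pr(Y)<n^{-4}$ with probability at most $n^{-4}$. Hence the expected mass set to zero is at most $2n^{-4}$. If $\rho(\nu)_i\ge n^{-5/4}$, it follows that
$$E_i:=\EE|x(\pi_Y)_i|\ge\EE[Y_i\,x(\pi_Y)_i]\ge\al^2\beta\rho(\nu)_i-2n^{-4}\ge\al^2\beta\rho(\nu)_i/2\ge n^{-2}.$$
Since $|x(\pi_Y)_i|\le1$, splitting this expectation at dyadic quantiles yields a $j\le\lceil3\log n\rceil$ such that $|x(\pi_Y)_i|\ge c\,2^jE_i/\log n$ with probability at least $2^{-j}$.

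Take a batch of $2^j$ independent copies of $\pi_Y$, and average them with independent random signs. A sum with random signs is at least as large as its largest term, in absolute value, with probability at least $1/2$. So the $i$th coordinate of the mean of this average has absolute value at least $cE_i/\log n$ with probability at least $1/4$. Taking $O(\log n)$ batches for every $j$ serves all $i$ with positive probability. Let $K_0=O(\log^2n)$ be the total number of batches. Let $\nu^+$ be the average of the $K_0$ unsigned batch averages, and let the $\zeta$ be the signed batch averages divided by $K_0$.
\end{proof}

We keep a family $\XX$ of nonempty signed sets that contains all negative sets, initially all nonempty signed sets. In each round we pass to a subfamily as follows. As long as some variable occurs in fewer than $|\XX|/(2n)$ of the remaining sets, we put aside that variable and those sets. At least half of $\XX$ remains. Let $\nu_0$ be the uniform distribution on the remaining sets, and restrict $f$ to the remaining variables for this round. These variables satisfy $\rho(\nu_0)_i\ge1/(2n)$.

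Let $J:=\lceil\log4n\rceil$ and $\nu_{j+1}:=\nu_j^+$ for $0\le j<J$, and put
$$\nu:=\sum_{j=0}^J2^{-j}\nu_j\le2N^J\nu_0 .$$
Multiply the signed measures obtained from $\nu_j$ by $2^{-j-1}$. This gives $K=O(\log^3n)$ signed measures $\zeta^k$ with $|\zeta^k|\le\nu$. Let $\mu:=x(\nu)$ and $z^k:=x(\zeta^k)$. The term $j=J$ contributes at most half of $\rho(\nu)_i$, so some $j<J$ has $2^{-j}\rho(\nu_j)_i\ge\rho(\nu)_i/(2J)\ge n^{-5/4}$. Lemma~\ref{lem:noise} gives
$$s_i\ge c\beta\rho(\nu)_i/\log^4n .$$

Proposition~\ref{prop:sep} applies with $\Gamma=O(\log^{14}n)$. If it shows that the restricted function has no negative set, we delete the support of $\nu_0$ from $\XX$. Suppose that it returns a cut with $b=\mu+\theta z^k$. The measure $\nu':=\nu+\theta\zeta^k$ satisfies $0\le\nu'\le2\nu$ and $x(\nu')=b$. By \eqref{eq:violated} and the choice of $\beta$,
$$\sum_X\nu'(X)\big(a\cdot\chi_X-\delta\,e(\supp X)\big)\ge a\cdot b-2\delta\,e\cdot\rho(\nu)\ge n^{-4}.$$
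Each bracket is at most $n$. So the sets that violate \eqref{eq:valid} have $\nu'$-measure at least $n^{-5}$, and $\nu_0$-measure at least $n^{-5}/(4N^J)$. We delete them from $\XX$.

After $O(n^6N^J)$ rounds we have found a negative set or $\XX$ is empty. Each round makes polynomially many oracle calls in expectation, and $N^J=\exp(O(\delta^2n\log^{39}n))$. \qed

\subsection{The Lower Bound}
We prove Theorem~\ref{thm:two}(iii). Choose a rational $\eta\in[\al\delta/4,\al\delta/2]$, and give the literals the weights $\omega_{+i}:=1+1/\al$ and $\omega_{-i}:=1+\al$. For an orthant $Z$, define
$$f_Z(X):=|X|-(1+\eta)\max\{0,\ \omega(X\cap Z)-(1+\eta/8)n\}.$$
Let $\al_i:=\al/(1+\delta)$ if $+i\in Z$, and $\al_i:=(1+\delta)\al$ otherwise. We claim that $f_Z$ is $\bal$-bisubmodular.

Its Lov\'asz extension is continuous and piecewise linear, so it suffices to check convexity across each wall between two linear pieces. For the walls inside an orthant this is submodularity, which holds because we subtract a convex function of a modular function with nonnegative weights. For a wall $x_i=0$, the condition is $\al_i\Delta_{+i}+\Delta_{-i}\ge0$, where $\Delta_u:=f_Z(X\cup\{u\})-f_Z(X)$ and $i\notin\supp X$. If $+i\in Z$, then $\Delta_{-i}=1$ and
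$$\Delta_{+i}\ge1-(1+\eta)(1+1/\al)\ge-(1+\delta)/\al=-1/\al_i.$$
If $-i\in Z$, then $\Delta_{+i}=1$ and $\Delta_{-i}\ge1-(1+\eta)(1+\al)\ge-\al_i$. This proves the claim, and so $f_Z\in\BB(\al,\delta)$.

Choose the signs of $Z$ independently with $\Pr(u\in Z)=1/\omega_u$. For a fixed $X$ we have $\EE\,\omega(X\cap Z)=|X|\le n$. By Hoeffding's inequality, $f_Z(X)\ne|X|$ with probability at most $\exp(-c\delta^2n)$. Likewise $\EE\,\omega(Z)=2n$, so except with probability $\exp(-c\delta^2n)$ we have $\omega(Z)\ge(2-\eta/8)n$, and then
$$f_Z(Z)\le n-(1+\eta)(1-\eta/4)n<0 .$$

Take an algorithm that makes at most $q$ calls, fix its random choices, and answer each call $X$ by $|X|$. With probability at least $1-(q+2)\exp(-c\delta^2n)$, these answers agree with $f_Z$, the output has nonnegative value under $f_Z$, and $f_Z(Z)<0$. In that case the algorithm fails on $f_Z$. Success with probability $2/3$ therefore requires $q+2\ge\frac23\exp(c\delta^2n)$. \qed

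\end{document}
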